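\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}

\def\R{{\mathbb R}}
\def\cP{{\mathcal P}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lin}{span}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}
\title[Nonlinear ICA through independences in $n+1$ environments]{Nonlinear ICA through independences in $n+1$ environments --- the sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In nonlinear independent component analysis one observes an unknown diffeomorphic image of $n$ independent sources in several environments, between which only the laws of the sources change. The standard theorem recovers the sources from $2n+1$ environments. We show that the generic threshold is exactly $n+1$. Given any smooth positive source densities in $n+1$ environments, almost every perturbation from a fixed finite-dimensional space is identifiable. With $n$ environments identifiability fails on an open set of models, and with fewer it always fails. For $n\ge3$ Gaussian sources we give an explicit condition on the means and variances, satisfied almost everywhere, under which $n+1$ environments suffice. For general densities we give a pointwise rank condition, weaker than the usual one, which can be met with $n+3$ environments. Apart from smoothness, no restriction is put on the mixing diffeomorphism or on the competing source laws. The proofs rest on a functional equation for logarithms of densities, of the kind used in \cite{PW16} to characterize the Kummer and gamma laws.
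\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

Let $S=(S_1,\dots,S_n)$ have independent components and suppose that only $X=f(S)$ is observed, where $f$ is an unknown invertible map. Independent component analysis (ICA) asks whether the law of $X$ determines the sources $S_i$, up to their order and a change of scale in each of them. For linear $f$ and at most one Gaussian source the answer is positive, by the Darmois--Skitovich theorem; see \cite{Co94}. For nonlinear $f$ it is negative \cite{HP99}.

The situation changes when $X$ is observed in several environments, with the same $f$ and different product laws of $S$. This idea goes back to \cite{HM16}. The basic nonparametric result is due to Hyv\"arinen, Sasaki and Turner \cite{HST19}. It recovers the sources when $2n$ vectors, formed from the first and second derivatives of the log-likelihood ratios, are linearly independent. This ``assumption of variability'' requires at least $2n+1$ environments. Conditions of the same type underlie work on domain adaptation \cite{Ko22} and on dependent latent variables \cite{ZXNZ24, Ng26}.

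Other counts are known for restricted models or for weaker conclusions. If the true and the competing model are both exponential families with $d$ statistics per source, the results of \cite{KKMH20} use $nd+1$ environments. For Gaussian sources with varying means and variances this is again $2n+1$; see also \cite{SRK20}. If the environments are known to come from interventions on single sources, then $n$ of them are enough \cite{LK23}. In \cite{Li23}, $n+1$ environments identify a block of $n$ changing sources, but not its individual components. To our knowledge, for the unrestricted problem the bound $2n+1$ has not been improved, and the optimal number of environments has remained unknown.

A failure of identifiability is an independence property: a nontrivial map sends each of several product measures to a product measure. Such properties have been studied for a long time as characterizations of distributions. Piliszek and Weso{\l}owski \cite{PW16}, following \cite{MW04}, attached to a tree a distribution and a set of coordinate systems, one for each root, in all of which the components are independent. Their converse starts by writing the logarithm of one density as a sum of univariate functions in two coordinate systems. For $n=2$, Gyotoku \cite{Gy26} related such equations to planar webs and to Bol's bound on their rank.

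We use the same starting point, but now the change of coordinates is unknown. The equation splits into a part which involves only likelihood ratios and a part which involves the Jacobian. Section~\ref{sec:2} treats the first part by differentiation and lowers $2n+1$ to $n+3$ under an explicit rank condition. The tree-Kummer laws of \cite{PW16} show that the natural analogue of this condition for $n+2$ environments is not sufficient.

Section~\ref{sec:3} contains the main result. We first prove that $n$ environments are not enough, even generically. We then use the Jacobian part of the equation to prove that $n+1$ environments are generically enough.

In Section~\ref{sec:4} we prove that $n+1$ is also the threshold within the Gaussian family, for $n\ge3$, and there the condition is explicit. Section~\ref{sec:5} lists the cases which we do not settle.

\section{Functional equation and a rank criterion}
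\label{sec:2}

Throughout, $n\ge2$ and the environments are numbered $e=0,1,\dots,k$, so there are $k+1$ of them. A \emph{family} $\cP=(p_i^e)$ consists of positive $C^\infty$ probability densities on $\R$, where $1\le i\le n$ and $0\le e\le k$. We write $P^e$ for the law with density $p^e(s)=\prod_i p_i^e(s_i)$. Sources valued in other open intervals are covered by a change of scale.

A $C^2$ diffeomorphism $\Phi$ of $\R^n$ is \emph{admissible} if it maps every $P^e$ to a product measure. It is \emph{trivial} if
$$
\Phi(s)=\bigl(h_1(s_{\pi(1)}),\dots,h_n(s_{\pi(n)})\bigr)
$$
for a permutation $\pi$ and univariate maps $h_j$. The family $\cP$ is \emph{identifiable} if every admissible $\Phi$ is trivial.

This is the usual notion. Let $f$ and $\tilde f$ be $C^2$ diffeomorphisms of $\R^n$ onto the same manifold. If $f(S)$ and $\tilde f(U)$ have the same law in each environment, and $U$ has independent components in each of them, then $\tilde f^{-1}\circ f$ is admissible. Conversely, every admissible $\Phi$ gives a competing model with $\tilde f=f\circ\Phi^{-1}$.

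Define curves $\gamma_i:\R\to\R^k$ and a map $\Gamma:\R^n\to\R^k$ by
$$
\gamma_i(t)=\left(\ln\frac{p_i^e(t)}{p_i^0(t)}\right)_{e=1,\dots,k},\qquad \Gamma(s)=\sum_{i=1}^n\gamma_i(s_i).
$$
Thus $p^e=p^0\exp\Gamma_e$, and the columns of $D\Gamma(s)$ are the vectors $\gamma_i'(s_i)$.

\begin{lemma}\label{lem:eq}
Let $\Phi$ be admissible and $\Psi=\Phi^{-1}$. There exist $C^2$ curves $\delta_j:\R\to\R^k$ and positive continuous functions $q_j$ such that, for all $u\in\R^n$,
\begin{equation}\label{eq:add}
\sum_{i=1}^n\gamma_i\{\Psi_i(u)\}=\sum_{j=1}^n\delta_j(u_j)
\end{equation}
and
\begin{equation}\label{eq:vol}
p^0\{\Psi(u)\}\,|\det D\Psi(u)|=\prod_{j=1}^n q_j(u_j).
\end{equation}
If $\Phi$ is not trivial, then for some $i$ and some $j\ne l$ we have $\partial_j\Psi_i\cdot\partial_l\Psi_i\neq0$ on a nonempty open set.
\end{lemma}

\begin{proof}
The image of $P^e$ has the positive continuous density $q^e=(p^e\circ\Psi)|\det D\Psi|$. By independence, $q^e(u)q^e(v)$ is almost everywhere unchanged when $u_j$ and $v_j$ are interchanged. By continuity this holds everywhere, so $q^e$ is a product of positive continuous univariate functions. The case $e=0$ is Eq.~\eqref{eq:vol}. The function $\ln(q^e/q^0)=\Gamma_e\circ\Psi$ is of class $C^2$ and is a sum of univariate functions, which gives Eq.~\eqref{eq:add}.

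Suppose that every row of $D\Psi$ has at most one nonzero entry at every point. Since $D\Psi$ is invertible, its nonzero entries sit at the positions of a permutation. This permutation is locally constant, hence constant. So $\Psi$ and $\Phi$ are trivial.
\end{proof}

The condition of \cite{HST19} is the linear independence of all $2n$ vectors $\gamma_i'(s_i)$, $\gamma_i''(s_i)$. We show that it is enough to take the second derivatives two at a time. The last step of the proof is the uniqueness of simultaneous diagonalization, which is familiar from linear source separation \cite{BACM97}.

\begin{theorem}\label{thm:rank}
Suppose that for all $s$ in a dense subset of $\R^n$ and all $i\ne j$ the $n+2$ vectors
$$
\gamma_1'(s_1),\dots,\gamma_n'(s_n),\ \gamma_i''(s_i),\ \gamma_j''(s_j)
$$
are linearly independent. Then $\cP$ is identifiable.
\end{theorem}

\begin{proof}
Let $\Phi$ be admissible, let $s=\Psi(u)$ lie in the dense set, and put $J=D\Psi(u)$. Applying $\partial_j\partial_l$ with $j\ne l$ to Eq.~\eqref{eq:add}, we get
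$$
\sum_i\gamma_i''(s_i)J_{ij}J_{il}+\sum_i\gamma_i'(s_i)\,\partial_j\partial_l\Psi_i(u)=0.
$$
Let $E\subset\R^k$ be the orthogonal complement of the vectors $\gamma_i'(s_i)$. For $\lambda\in E$ put $D_\lambda=\diag\{\lambda\cdot\gamma_i''(s_i)\}$. The identity above says that $J^{\top}D_\lambda J$ is diagonal.

By assumption, the linear forms $\lambda\mapsto\lambda\cdot\gamma_i''(s_i)$ on $E$ are pairwise linearly independent. Hence we can choose $\lambda,\mu\in E$ such that $D_\mu$ is invertible and $D_\mu^{-1}D_\lambda$ has distinct diagonal entries. The matrix
$$
(J^\top D_\mu J)^{-1}(J^\top D_\lambda J)=J^{-1}D_\mu^{-1}D_\lambda J
$$
is diagonal, so the columns of $J$ are eigenvectors of $D_\mu^{-1}D_\lambda$. Each column, and therefore each row, of $J$ has exactly one nonzero entry. This holds for a dense set of $u$, so $\Phi$ is trivial by Lemma~\ref{lem:eq}.
\end{proof}

\begin{corollary}\label{cor:exp}
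Let $p_i^e(t)\propto Q_i(t)\exp\{\eta_i^e\cdot T_i(t)\}$, where $Q_i$ is positive and smooth, and $T_i:\R\to\R^{d_i}$ is real analytic with range not contained in a line. Let $\eta=(\eta_i^e)$ range over an open set on which these functions are integrable. If there are at least $n+3$ environments, then the family is identifiable for Lebesgue almost every $\eta$.
\end{corollary}

\begin{proof}
By analyticity, $T_i'(t)$ and $T_i''(t)$ are linearly independent outside a discrete set of $t$. Choose a countable dense set of points $s$ whose coordinates avoid these discrete sets. For each such $s$, the linear map $\eta\mapsto(\gamma_i'(s_i),\gamma_i''(s_i))_{i\le n}$ is onto $(\R^k)^{2n}$. As $k\ge n+2$, the condition of Theorem~\ref{thm:rank} at $s$ fails only for a null set of $\eta$.
\end{proof}

\begin{remark}
Suppose that only the first $m\ge2$ sources change, and that $\gamma_1,\dots,\gamma_m$ satisfy the condition of Theorem~\ref{thm:rank} with $m$ in place of $n$. Let $J$ consist of the first $m$ rows of $D\Psi$. It has rank $m$, so the diagonal matrix $J^\top D_\mu J$ has the same kernel as $J$. Hence $n-m$ columns of $J$ vanish, and the proof applies to the other columns. Each changing source is therefore a function of a single component of $\Phi(S)$. This uses $m+3$ environments, where \cite{Ko22} uses $2m+1$.
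\end{remark}

With $n+2$ environments one could only ask that $\gamma_1',\dots,\gamma_n',\gamma_i''$ be linearly independent for each $i$. Two examples show that this is not sufficient.

\begin{example}\label{ex:iso}
Let every $P^e$ be Gaussian with a covariance matrix proportional to the identity. All rotations are admissible, whatever the number of environments. Take $k=n+1$ and affinely independent natural parameters. Up to additive constants and an invertible linear map, $\gamma_i(t)=t\,\mathbf e_i+t^2\mathbf e_0$, where $\mathbf e_0,\dots,\mathbf e_n$ is a basis of $\R^{n+1}$. So the weaker condition holds everywhere.
\end{example}

\begin{example}
Take a tree with vertices $1,\dots,n$ and root $r$, and let $\mathfrak p(i)$ be the parent of $i$. For positive $a_1,\dots,a_n,c$ consider independent sources on $(0,\infty)$ with densities proportional to
$$
t^{a_r-1}e^{-ct}\quad(i=r),\qquad t^{a_i-1}(1+t)^{-a_{\mathfrak p(i)}}e^{-ct}\quad(i\ne r).
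$$
Let $r'$ be a neighbor of $r$. By Theorem~2 of \cite{PW16} and the remark following it, moving the root to $r'$, that is, replacing $(s_r,s_{r'})$ by
$$
\left(\frac{s_r}{1+s_{r'}},\ s_{r'}\Bigl(1+\frac{s_r}{1+s_{r'}}\Bigr)\right),
$$
gives independent components for all values of the parameters. So no family of such laws is identifiable.

Take $n+2$ affinely independent parameter vectors. Up to additive constants and an invertible linear map,
$$
\gamma_i(t)=\mathbf e_i\ln t-\mathbf e_{\mathfrak p(i)}\ln(1+t)-\mathbf e_0t,
$$
where terms involving $\mathfrak p(r)$ are omitted. The vectors $\gamma_i'(s_i)$ are linearly independent by triangularity. They are orthogonal to the positive vector $\lambda$ given by $\lambda_0=1$ and $\lambda_i=s_i\{1+\lambda_{\mathfrak p(i)}/(1+s_i)\}$. Moreover,
$$
\lambda\cdot\gamma_i''(s_i)=-\frac1{s_i}-\frac{\lambda_{\mathfrak p(i)}}{s_i(1+s_i)^2}<0 .
$$
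Thus the weaker condition again holds everywhere.
\end{example}

\section{The generic number of environments}
\label{sec:3}

\subsection{Measure-preserving flows}
\label{sec:3.1}

We begin with the lower bound. Measure-preserving maps are the classical source of counterexamples in nonlinear ICA; see \cite{HP99, BBS22, LK23}. We need such maps which also preserve $\Gamma$, and we obtain them from Nambu's vector fields \cite{Na73}.

\begin{theorem}\label{thm:lower}
The family $\cP$ is not identifiable in each of the following cases.
\begin{enumerate}
\item[(i)] $\rank D\Gamma\le n-2$ on a nonempty open set. This is always so when there are at most $n-1$ environments.
\item[(ii)] There are $n$ environments, and for some $\lambda\in\R^k$ and some nonempty bounded open set $O$,
\begin{equation}\label{eq:bump}
\max_{\overline O}\,\lambda\cdot\Gamma>\max_{\partial O}\,\lambda\cdot\Gamma .
\end{equation}
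\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to find a nonzero, smooth, compactly supported vector field $\xi$ with $\operatorname{div}(p^0\xi)=0$ and $D\Gamma\,\xi=0$. Indeed, its flow preserves $P^0$ and $\Gamma$, hence every $P^e$. For small times the flow differs from the identity, but it equals the identity outside a compact set. Since $n\ge2$, such a map is not trivial.

Given smooth functions $G_1,\dots,G_{n-1}$, define a vector field $\xi_G$ by
$$
p^0\,\xi_G\cdot w=\det(\nabla G_1,\dots,\nabla G_{n-1},w),\qquad w\in\R^n .
$$
It annihilates every $G_j$. The form $dG_1\wedge\dots\wedge dG_{n-1}$ is closed, so $\operatorname{div}(p^0\xi_G)=0$.

In case (i) there is a smaller open set on which the rank is constant. By the constant rank theorem there are local coordinates $y_1,\dots,y_n$ in which $\Gamma$ depends only on $y_1,\dots,y_{n-2}$. Take $G_j=y_j$ for $j\le n-2$. Let $G_{n-1}$ be a nonzero smooth function with compact support in the chart. Then $\xi=\xi_G$, extended by zero, is as required.

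In case (ii) we have $k=n-1$, and by (i) we may assume that $\rank D\Gamma=n-1$ on a dense set. Take $G_j=\Gamma_j$, so that $\xi_G\ne0$ on that set. Let $c$ lie strictly between the two sides of \eqref{eq:bump}. Let $\chi$ be smooth, zero on $(-\infty,c]$ and positive on $(c,\infty)$. Put $\xi=\chi(\lambda\cdot\Gamma)\,\xi_G$ on $O$ and $\xi=0$ elsewhere. Since $\xi_G$ annihilates $\lambda\cdot\Gamma$, we still have $\operatorname{div}(p^0\xi)=0$.
\end{proof}

Condition \eqref{eq:bump} holds, for instance, when every ratio $p_i^1/p_i^0$ has a strict local maximum. It survives all perturbations of the log-densities which are uniformly small on compact sets. So with $n$ environments the non-identifiable families contain a nonempty open set.

\subsection{Grids and determinants}
\label{sec:3.2}

When $k=n$ and $D\Gamma$ is invertible, Eq.~\eqref{eq:add} alone places no local restriction on $\Gamma$. Indeed, one can choose the curves $\delta_j$ freely and solve for $\Psi$. We therefore bring in Eq.~\eqref{eq:vol} and eliminate $D\Psi$ between the two equations. The result is a finite system of conditions in which the unknown map no longer appears.

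\begin{proposition}\label{prop:grid}
Suppose that $\rank D\Gamma=n$ on a dense set and that $\cP$ is not identifiable. Let $N\ge1$. Then there exist an index $i$, a map $G:\R^n\to\R^n$ formed by $n$ of the components of $\Gamma$, and
$$
s^{lm}\in\R^n,\qquad x_l,y_m\in\R^n,\qquad A_l,B_m\in\R^2\qquad(1\le l,m\le N)
$$
such that the $N^2$ numbers $s_i^{lm}$ are distinct and, for all $l,m$,
\begin{equation}\label{eq:grid}
G(s^{lm})=x_l+y_m,\qquad \frac{\det DG(s^{lm})}{p^0(s^{lm})}=A_l\cdot B_m\neq0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\Phi$ be admissible and not trivial. By Lemma~\ref{lem:eq}, after renumbering the variables $u_j$, there is an $i$ such that $\partial_1\Psi_i\cdot\partial_2\Psi_i\neq0$ on a nonempty open set. This set contains a point $u^*$ with $\rank D\Gamma\{\Psi(u^*)\}=n$. Choose $G$ with $\det DG\{\Psi(u^*)\}\ne0$, and let $d_j$ consist of the corresponding components of $\delta_j$.

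By Eq.~\eqref{eq:add} we have $G\{\Psi(u)\}=\sum_jd_j(u_j)$. Hence $DG\{\Psi(u)\}\,D\Psi(u)$ has the columns $d_j'(u_j)$. Taking determinants and dividing by Eq.~\eqref{eq:vol}, we obtain
\begin{equation}\label{eq:det}
\frac{\det DG}{p^0}\{\Psi(u)\}=\pm\det\left(\frac{d_1'(u_1)}{q_1(u_1)},\dots,\frac{d_n'(u_n)}{q_n(u_n)}\right),
\end{equation}
where the sign is that of $\det D\Psi$ and so is constant.

Fix $u_j=u_j^*$ for $j\ge3$. The last $n-2$ columns in \eqref{eq:det} are then fixed and linearly independent. The determinant is a bilinear function of the images of the first two columns in the quotient of $\R^n$ by these columns, and this quotient has dimension $2$. Writing $s(v,w)=\Psi(v,w,u_3^*,\dots,u_n^*)$, we thus have
$$
G\{s(v,w)\}=x(v)+y(w),\qquad \frac{\det DG}{p^0}\{s(v,w)\}=A(v)\cdot B(w)
$$
for some functions $x,y$ with values in $\R^n$ and $A,B$ with values in $\R^2$.

Restrict $(v,w)$ to a rectangle around $(u_1^*,u_2^*)$ on which $\det DG\{s(v,w)\}\ne0$ and $s_i(v,w)$ is strictly monotone in each variable. Choose distinct $v_1,\dots,v_N$. For each $w$ the numbers $s_i(v_l,w)$ are distinct, and each equation $s_i(v_l,w)=\mathrm{const}$ has at most one solution $w$. So $w_1,\dots,w_N$ can be chosen one after another, avoiding finitely many values at each step, so that all $s_i(v_l,w_m)$ are distinct. The points $s^{lm}=s(v_l,w_m)$ satisfy \eqref{eq:grid}.
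\end{proof}

\subsection{Generic identifiability}
\label{sec:3.3}

Put $N=2n+5$, and let $V$ be the space of polynomials in $\tanh t$ of degree less than $N^2$. Its elements are smooth and bounded, and they can take arbitrary prescribed values at any $N^2$ distinct points. For $\theta=(\theta_i^e)\in V^{n(k+1)}$ let $\cP_\theta$ be the family with densities proportional to $p_i^e\exp\theta_i^e$.

Part (i) of the next theorem says that identifiability is a prevalent property in the sense of \cite{HSY92}. Part (ii) shows that it is not even necessary to perturb the likelihood ratios.

\begin{theorem}\label{thm:generic}
Let $\cP$ be any family with at least $n+1$ environments.
\begin{enumerate}
\item[(i)] The family $\cP_\theta$ is identifiable for Lebesgue almost every $\theta\in V^{n(k+1)}$.
\item[(ii)] If $\rank D\Gamma=n$ on a dense set, then for Lebesgue almost every $(\theta_1,\dots,\theta_n)\in V^n$ the family with densities proportional to $p_i^e\exp\theta_i$ is identifiable.
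\end{enumerate}
\end{theorem}

\begin{proof}
We use the linear coordinates $\theta_i=\theta_i^0$ and $\zeta_i^e=\theta_i^e-\theta_i^0$, $e\ge1$, on the parameter space. Let $D$ be its dimension. Up to an additive constant, the map $\Gamma$ of the perturbed family is $\Gamma^\zeta$, with components
$$
\Gamma^\zeta_e(s)=\Gamma_e(s)+\sum_{j}\zeta_j^e(s_j).
$$
It does not depend on $\theta_1,\dots,\theta_n$. For fixed $s$, the affine map $\zeta\mapsto D\Gamma^\zeta(s)$ is onto the space of $k\times n$ matrices, and $k\ge n$. Hence, outside a null set of $\zeta$, we have $\rank D\Gamma^\zeta=n$ at all rational points. We discard that null set.

Fix an index $i$ and a choice $G^\zeta$ of $n$ components of $\Gamma^\zeta$. Consider the open set of tuples
$$
\bigl(\zeta,\ (\theta_j),\ (s^{lm}),\ (x_l),\ (y_m),\ (A_l),\ (B_m)\bigr)
$$
in which the numbers $s_i^{lm}$ are distinct and $\det DG^\zeta(s^{lm})\ne0$. It has dimension $D+nN^2+(2n+4)N$. Let $\mathcal M$ be the subset on which, for all $l,m$,
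\begin{equation}\label{eq:M1}
G^\zeta(s^{lm})-x_l-y_m=0
\end{equation}
and
\begin{equation}\label{eq:M2}
\frac{\det DG^\zeta(s^{lm})}{p^0(s^{lm})}\exp\Bigl\{-\sum_j\theta_j(s_j^{lm})\Bigr\}-A_l\cdot B_m=0 .
\end{equation}
By Proposition~\ref{prop:grid}, every remaining parameter for which $\cP_\theta$ is not identifiable lies in the projection of one of these finitely many sets $\mathcal M$. The normalizing constants of the perturbed densities are absorbed into $x_l$ and $A_l$.

We claim that the $(n+1)N^2$ scalar equations \eqref{eq:M1} and \eqref{eq:M2} have linearly independent differentials. Consider their derivative with respect to the points $s^{lm}$ and the function $\theta_i\in V$. It is block triangular, since Eq.~\eqref{eq:M1} does not involve $\theta_i$. The derivative of \eqref{eq:M1} with respect to the points is block diagonal with the invertible blocks $DG^\zeta(s^{lm})$. The derivative of \eqref{eq:M2} with respect to $\theta_i$ sends $\vartheta\in V$ to the array $\{c_{lm}\vartheta(s_i^{lm})\}$, where all $c_{lm}\ne0$. It is onto $\R^{N^2}$, because the numbers $s_i^{lm}$ are distinct. This proves the claim.

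Consequently, $\mathcal M$ is empty or is a smooth submanifold of dimension
$$
D+(2n+4)N-N^2=D-N<D .
$$
Its projection to the $D$-dimensional parameter space is a null set, which proves (i). For (ii), fix $\zeta=0$ and repeat the argument with $D=\dim V^n$.
\end{proof}

Theorems~\ref{thm:lower} and \ref{thm:generic} together determine the threshold.

\begin{corollary}
The following statement is true if and only if the number of environments is at least $n+1$: for every family $\cP$, the family $\cP_\theta$ is identifiable for almost every $\theta$.
\end{corollary}

\begin{remark}
The proof works for any finite-dimensional space $V$ of smooth functions which interpolates at all sets of $N^2$ distinct points and whose derivatives have no common zero. One restricts $\theta$ to an open set on which the densities are integrable. In particular, if the log-densities are polynomials of a fixed even degree greater than $(2n+5)^2$ with negative leading coefficients, then $n+1$ environments are enough for almost all coefficients.

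One may also take $N$ larger, enlarging $V$ accordingly. The exceptional set in (ii) then has Hausdorff codimension at least $N(N-2n-4)$, which tends to infinity with $N$.
\end{remark}

\section{Gaussian sources}
\label{sec:4}

The Gaussian family has too few parameters for Theorem~\ref{thm:generic} to apply within it, and Example~\ref{ex:iso} shows that it contains exceptional models. We treat it by a different argument, which compares the critical sets of the two sides of Eq.~\eqref{eq:add}.

If $p_i^e$ is the normal density with mean $m_i^e$ and variance $v_i^e$, then
\begin{equation}\label{eq:quad}
\gamma_i(t)=a_it+\tfrac12b_it^2+\mathrm{const},
\end{equation}
where $a_i,b_i\in\R^k$ have the components
$$
a_i^e=\frac{m_i^e}{v_i^e}-\frac{m_i^0}{v_i^0},\qquad b_i^e=\frac1{v_i^0}-\frac1{v_i^e}.
$$
Only the form \eqref{eq:quad} is used below, so the densities $p_i^0$ may be arbitrary. The competing model is not assumed to be Gaussian.

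\begin{theorem}\label{thm:gauss}
Let $n\ge3$ and suppose that \eqref{eq:quad} holds. Assume that $b_1,\dots,b_n$ are linearly independent and that
\begin{equation}\label{eq:cond}
a_j\notin\lin\{b_l:\ l\ne i\}\qquad\mbox{for all } i\ne j .
\end{equation}
Then $\cP$ is identifiable.
\end{theorem}

For $k=n$ the assumptions say that $B=(b_1,\dots,b_n)$ is invertible and that $B^{-1}(a_1,\dots,a_n)$ has no zero entry off the diagonal.

\begin{proof}
Let $\Phi$ be admissible. We first compose it with a trivial map so that it preserves $\Gamma$. We then show that a diffeomorphism which preserves $\Gamma$ is the identity.

\emph{Step 1.} Fix $i$, and let $l\ne i$. Since $n\ge3$, there is a third index, and \eqref{eq:cond} shows that $a_i,b_i,b_l$ are linearly independent. Hence there is $\lambda\in\R^k$ with
$$
\lambda\cdot a_i=\lambda\cdot b_i=0,\qquad \lambda\cdot b_l\ne0\quad\mbox{for all } l\ne i .
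$$
The partial derivatives of $\lambda\cdot\Gamma$ are $\lambda\cdot a_l+(\lambda\cdot b_l)s_l$. So its critical set is a line $L_i$ parallel to the $i$th axis.

By Eq.~\eqref{eq:add}, $\Phi(L_i)$ is the critical set of $\sum_j\lambda\cdot\delta_j(u_j)$. This is a product $C_1\times\dots\times C_n$ of closed subsets of $\R$, and it is homeomorphic to $\R$. The sets $C_j$ are therefore connected, and all but one are single points. The remaining one, say $C_{\pi(i)}$, is closed and homeomorphic to $\R$, so it equals $\R$.

Thus $\Phi$ maps $L_i$ onto a line parallel to the axis $\pi(i)$. On $L_i$ we have $\Phi_{\pi(i)}(s)=h_i(s_i)$ for a diffeomorphism $h_i$ of $\R$. Restricting Eq.~\eqref{eq:add} to this line gives
$$
\delta_{\pi(i)}\{h_i(t)\}=\gamma_i(t)+\mathrm{const},\qquad t\in\R .
$$
In particular, the derivatives of $\delta_{\pi(i)}$ span the plane $\lin\{a_i,b_i\}$. These planes are distinct, so $\pi$ is a permutation.

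Define a diffeomorphism $F$ by $F_i=h_i^{-1}\circ\Phi_{\pi(i)}$. Then $\Gamma=\Gamma\circ F+c$ for a constant vector $c$. It follows that $F$ maps the critical set $L_1$ onto itself. By construction $F_1(s)=s_1$ on $L_1$, so $F$ fixes $L_1$ pointwise and $c=0$. It remains to prove that $F$ is the identity.

\emph{Step 2.} By the assumptions, for each $i$ there is $\lambda_i\in\R^k$ such that $\lambda_i\cdot b_i=1$, and $\lambda_i\cdot b_j=0$, $\lambda_i\cdot a_j\ne0$ for all $j\ne i$. Put $c_{ij}=\lambda_i\cdot a_j$ and
$$
G_i(s)=\tfrac12s_i^2+\sum_jc_{ij}s_j .
$$
Then $G\circ F=G$, and $c_{ij}\neq0$ for $i\ne j$. The polynomial $W=\det DG$ is the sum of $s_1\cdots s_n$ and of terms of lower degree. As $G$ is quadratic,
$$
G(s)-G(u)=DG\Bigl(\frac{s+u}2\Bigr)(s-u).
$$
With $M(s)=\{s+F(s)\}/2$ we conclude that
\begin{equation}\label{eq:mid}
W\{M(s)\}\ne0\quad\Longrightarrow\quad F(s)=s .
\end{equation}

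Let $\Omega$ be the set of points $s$ at which $F(s)=s$ and $DF(s)=I$. It is closed. Near a point of $\Omega$ the map $M$ is a local diffeomorphism, so $W\circ M\ne0$ on a dense subset of a neighborhood. By \eqref{eq:mid} and continuity, $F$ is the identity on that neighborhood. Hence $\Omega$ is also open, and we only have to show that it is nonempty.

\emph{Step 3.} Choose $x\in(0,\infty)^n$ such that $\sum_{j\in K}c_{ij}x_j\ne0$ for every $i$ and every nonempty set $K$ of indices different from $i$. For large $R$ consider the segment
$$
s(t)=(t,Rx_2,\dots,Rx_n),\qquad |t|\le Rx_1,
$$
and put $u(t)=F\{s(t)\}$. All estimates below are uniform in $t$.

The equation $G(u)=G(s)$, applied to the largest coordinate of $u$, gives $|u|=O(R)$. It then gives $u_j^2=s_j^2+O(R)$ for all $j$. For $j\ge2$ we obtain
$$
u_j(t)=\varepsilon_jRx_j+O(1),
$$
where by continuity the signs $\varepsilon_j=\pm1$ do not depend on $t$. At the two endpoints of the segment we also have $|u_1|=Rx_1+O(1)$.

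At these endpoints $W(s)$ and $W(u)$ have the signs of $s_1\cdots s_n$ and $u_1\cdots u_n$, respectively. Moreover, $W(u)\det DF(s)=W(s)$, and $\det DF$ has constant sign. Therefore $u_1$ has opposite signs at the two endpoints, and $u_1(t_0)+c_{11}=0$ for some $t_0$.

Put $K=\{j\ge2:\varepsilon_j=-1\}$. The equation $G_1(u)=G_1(s)$ reads
$$
\tfrac12\{u_1(t)+c_{11}\}^2-\tfrac12(t+c_{11})^2=2R\sum_{j\in K}c_{1j}x_j+O(1).
$$
The left-hand side is nonnegative at $t=-c_{11}$ and nonpositive at $t=t_0$. So the sum over $K$ is $O(1/R)$. By the choice of $x$, the set $K$ is empty for large $R$.

Taking $t=Rx_1$, we get $F_j(Rx)=Rx_j+O(1)$ for all $j\ne1$. The same argument with the indices $1$ and $2$ interchanged gives this estimate for $j=1$. Thus $M(Rx)=Rx+O(1)$, and $W\{M(Rx)\}\neq0$ for large $R$. By \eqref{eq:mid}, $F(Rx)=Rx$. Finally, $DG(Rx)\,DF(Rx)=DG(Rx)$ with $DG(Rx)$ invertible, so $DF(Rx)=I$. Hence $Rx\in\Omega$, and the proof is complete.
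\end{proof}

\begin{corollary}
For $n\ge3$, Gaussian sources are identifiable for Lebesgue almost all means and variances if and only if there are at least $n+1$ environments.
\end{corollary}

\begin{proof}
For fixed parameters in environment $0$, the other means and variances are mapped diffeomorphically onto an open set of vectors $(a_i,b_i)_{i\le n}$. For $k\ge n$ the assumptions of Theorem~\ref{thm:gauss} fail only on a proper algebraic subset. For $k\le n-2$ we apply Theorem~\ref{thm:lower}(i). For $k=n-1$, consider the open set of parameters with $v_i^1<v_i^0$ for all $i$. There $\Gamma_1$ has a strict maximum, and Theorem~\ref{thm:lower}(ii) applies.
\end{proof}

Two examples illustrate how sharp the transition is.

\begin{example}\label{ex:last}
Let $n\ge3$. In environment $0$ let all sources be $N(0,1)$. In environment $e=1,\dots,n$ let $S_e$ be $N(1/3,1/3)$ and let the other sources be $N(0,1/2)$; the second parameter is the variance. Then $a_i=\mathbf e_i$ and $b_i=-(\mathbf 1+\mathbf e_i)$, where $\mathbf e_1,\dots,\mathbf e_n$ is the standard basis and $\mathbf 1$ is its sum. The vector $(n+1)\mathbf e_i-\mathbf 1$ is orthogonal to every $b_l$ with $l\ne i$, but not to $b_i$ or to any $a_j$. By Theorem~\ref{thm:gauss}, these $n+1$ environments identify the sources.
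\end{example}

\begin{example}
Delete any one of the environments $1,\dots,n$ from Example~\ref{ex:last}. Every remaining $\Gamma_e$ has a strict maximum. By the proof of Theorem~\ref{thm:lower}, there is now a nontrivial smooth diffeomorphism which preserves all the remaining laws.
\end{example}

\section{Concluding remarks}
\label{sec:5}

The threshold $n+1$ has been established for generic smooth densities when $n\ge2$, and for Gaussian sources when $n\ge3$. For two Gaussian sources the proof of Theorem~\ref{thm:gauss} works when $a_j,b_1,b_2$ are linearly independent for $j=1,2$. This requires four environments, and we do not know whether three are enough. For other fixed exponential families of small order, such as the gamma or beta family, Corollary~\ref{cor:exp} gives $n+3$. We have not proved that this can be lowered to $n+1$.

It would also be of interest to describe the exceptional families. With $n+2$ environments, Eq.~\eqref{eq:add} says that the image of $\Gamma$ is a translation hypersurface in two ways. Under general position assumptions such hypersurfaces come from algebraic curves, by the theorem of Lie and Wirtinger; see \cite{Lit83}. The tree models of \cite{MW04, PW16} suggest that reducible curves are relevant here, and it remains to decide which curves are compatible with Eq.~\eqref{eq:vol}.

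\end{document}
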